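\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{princ}[thm]{Principle}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sys}[1]{\textup{\textsf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RCA}{\sys{RCA}}
\newcommand{\WKL}{\sys{WKL}}
\newcommand{\ACA}{\sys{ACA}}
\newcommand{\ATR}{\sys{ATR}}
\newcommand{\RCAo}{\RCA_0^\omega}
\newcommand{\ACAo}{\ACA_0^\omega}
\newcommand{\PCA}[1]{\Pi^1_{#1}\text{-}\sys{CA}_0}
\newcommand{\DCA}[1]{\Delta^1_{#1}\text{-}\sys{CA}_0}
\newcommand{\Z}{\sys{Z}}
\newcommand{\CAU}{\sys{CAU}}
\newcommand{\BW}{\sys{BW}}
\newcommand{\LS}{\sys{LS}}
\newcommand{\BD}{\sys{BD}}
\newcommand{\TM}{\sys{TM}}
\newcommand{\FC}{\sys{FC}}
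\newcommand{\KP}{\sys{KP}}
\newcommand{\ZFCm}{\sys{ZFC}^-}
\newcommand{\BOOT}{\sys{BOOT}}
\newcommand{\NFP}{\sys{NFP}}
\newcommand{\ECF}{\sys{ECF}}
\newcommand{\QFAC}{\sys{QF-AC}}
\newcommand{\IND}{\sys{IND}}
\newcommand{\net}{\sys{net}}
\newcommand{\prt}{\sys{part}}
\newcommand{\asa}{\leftrightarrow}

\begin{document}
\title{Nets, $\Pi^1_2$-comprehension, and Borel determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders has proposed to view the Big Five of Reverse Mathematics as shadows of higher-order theorems, convergence theorems for nets in particular. We show that nets lead well beyond the Big Five, already in second-order arithmetic. Over $\RCA_0$, the Bolzano-Weierstrass theorem for continuous nets along closed directed orders on Baire space is equivalent to $\Pi^1_2$-comprehension. On smaller index spaces the same theorem is equivalent to $\WKL_0$, $\ACA_0$, and $\ATR_0$, while its two closest relatives yield $\Delta^1_1$-, $\Pi^1_1$-, and $\Delta^1_2$-comprehension. For Borel nets along the partitions of the unit interval, the Bolzano-Weierstrass theorem is equivalent over $\ATR_0$ to the \emph{disjunction} of $\Pi^1_2$-comprehension and Borel determinacy. We also determine the exact second-order strength of Sanders' third-order version. Finally, given quantifier-free choice and induction, the version for all finite types is equivalent to the neighbourhood function principle, and its shadow is full second-order arithmetic.
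\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\subsection{Nets and the G\"odel hierarchy}
A \emph{net} is a family indexed by a directed set. The notion is due to Vietoris (\cite{Vie}) and Moore-Smith (\cite{MS}), and the standard example of an index set is the set of partitions of an interval, ordered by refinement. The completeness of the reals takes the same forms for nets as for sequences: monotone nets converge, Cauchy nets converge, and bounded nets have a cluster point and a limit superior. For sequences, \emph{Reverse Mathematics} (RM hereafter) does not distinguish these theorems, as all are equivalent to $\ACA_0$ (\cite[III.2]{Sim}).

\smallskip

In \cite{Plato}, Sanders asks what RM and the G\"odel hierarchy are reflections of. His answer is the \emph{Plato hierarchy}, a family of higher-order principles that the $\ECF$-translation maps to the Big Five. The central example is the monotone convergence theorem for nets, which is equivalent to a comprehension axiom $\BOOT$. Together with $\ACAo$, it proves $\PCA1$, and the same lower bound is obtained there for the Bolzano-Weierstrass theorem for nets. The exact strength of the latter is not determined in \cite{Plato}, and the correspondence with the G\"odel hierarchy ends at $\PCA1$.

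\smallskip

In this paper, we determine that strength and extend the correspondence to all of second-order arithmetic $\Z_2$. The main results need no higher-order objects: they concern coded continuous and Borel functions, as in classical RM.

\subsection{The results}
We study the convergence of Cauchy nets ($\CAU$), the existence of cluster points ($\BW$), and the existence of the limit superior ($\LS$). Figure \ref{table} lists the axioms to which they are equivalent. The first four rows concern continuous nets along closed directed orders on the given space. The last row concerns Borel nets along partitions, and $\BD$ is Borel determinacy. Definitions are in Sections \ref{nets} and \ref{partintro}.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccc}
\text{index set} & \CAU & \BW & \LS\\ \hline
2^\N & \WKL_0 & \WKL_0 & \ACA_0\\
\N & \ACA_0 & \ACA_0 & \ACA_0\\
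\N\times 2^\N & \DCA1 & \ATR_0 & \PCA1\\
\N^\N & \DCA2 & \PCA2 & \PCA2\\ \hline
\text{partitions} & \DCA2\vee\BD & \PCA2\vee\BD & \PCA2
\end{array}
\]
\caption{Equivalences over $\RCA_0$ (rows 1--4) and $\ATR_0$ (row 5)}\label{table}
\end{figure}

First of all, the compactness of $[0,1]$, stated for continuous nets on Baire space, is equivalent to $\PCA2$ (Theorem \ref{baire}). The classical mathematical equivalent of this system is the metrisation theorem for MF spaces of Mummert and Simpson (\cite{MuSi}), obtained over the base theory $\PCA1$. We know of no earlier theorem of basic analysis that is equivalent to $\PCA2$, or to $\DCA2$, over $\RCA_0$.

\smallskip

Secondly, one may wonder whether this strength comes from the freedom to choose the directed order. We therefore fix the most classical one, refinement of partitions. The Bolzano-Weierstrass theorem then has two unrelated proofs, one by $\Pi^1_2$-comprehension and one by Borel determinacy, and it is \emph{equivalent} to the disjunction of these axioms (Theorem \ref{partmain}). It has the same $\Pi^1_3$-consequences as $\PCA2$, yet it is incomparable with $\DCA2$. Thus, it falls outside the G\"odel hierarchy based on inclusion.

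\smallskip

Thirdly, we return to the Plato hierarchy. With $\ACAo$, Sanders' Bolzano-Weierstrass theorem has exactly the second-order consequences of $\PCA2$, so it does not follow from the monotone convergence theorem (Theorem \ref{third}). For nets of type $n$, the $\ECF$-translation of $\LS$ is $\Pi^1_{n+1}$-comprehension. For all types together, each of our three theorems is equivalent to the \emph{neighbourhood function principle} $\NFP$, the schema on which the Plato hierarchy is based (Theorem \ref{alltypes}; quantifier-free choice and induction are assumed). In this sense, $\Z_2$ is the reflection of the Bolzano-Weierstrass theorem.

\subsection{Earlier work}
The RM of nets was initiated in \cite{Pilot,Plato}, where nets indexed by finite lists of witnesses yield one existential function quantifier. Our nets also record \emph{refutations} of alleged witnesses, which yields a second quantifier. There is an analogy with sequences, for which the Bolzano-Weierstrass theorem is the jump of weak K\"onig's lemma (\cite{BGM}). Normann and Sanders derive $\PCA2$ from the Suslin functional and a Bolzano-Weierstrass theorem for countable sets (\cite{NS}). For nets, $\ACAo$ suffices.

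\smallskip

The Borel comparison of a well-founded and an ill-founded model in Section \ref{models} is Friedman's method from \cite{Fri71}, refined by Martin (\cite{MarB}) and Montalb\'an-Shore (\cite{MoSh}). Friedman also used games to obtain selection theorems for Borel relations (\cite{Fri81}). A disjunction as the exact strength of a theorem occurs, at a much lower level, in \cite{FSY}.

\section{Preliminaries}
\subsection{Reverse Mathematics}
We follow \cite{Sim}, also for the coding of closed sets, continuous functions, and Borel sets. We write $C$ for $2^\N$ and $\overline fk$ for $\langle f(0),\dots,f(k-1)\rangle$. A \emph{class} is a definable collection of numbers that need not exist as a set. We use the following facts from \cite{Sim}.
\begin{enumerate}
\renewcommand{\theenumi}{S\arabic{enumi}}
\item In $\WKL_0$, the $\Pi^0_1$-formulas are closed under `$(\exists h\in C)$' (VIII.2).\label{S1}
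\item $\ACA_0$ is equivalent to the existence of ranges of functions (III.1). It proves that every $\Pi^1_1$-formula is equivalent to the well-foundedness of a tree computable from the parameters (V.1).\label{S2}
\item $\ATR_0$ is equivalent to $\Sigma^1_1$-separation (V.5). It proves $\Sigma^1_1$-choice (V.8) and that the Borel sets are the $\Delta^1_1$-sets (V.3).\label{S3}
\item $\PCA1$ is equivalent to the existence of $\{n: T_n\text{ has a path}\}$ for all sequences of trees (VI.1). It proves Kond\^o's $\Pi^1_1$-uniformisation theorem (VI.2) and Shoenfield's absoluteness theorem (VII.4).\label{S4}
\end{enumerate}
The next lemma is known (see \cite[VII.6]{Sim}), and we recall the proof.

\begin{lem}\label{sep}
Over $\PCA1$, $\Sigma^1_2$-separation implies $\PCA2$.
\end{lem}
\begin{proof}
Let $\psi(n,Y)$ be $\Pi^1_1$. By uniformisation, we may assume that for each $n$ at most one $Y$ satisfies it. Let $Z$ separate the disjoint $\Sigma^1_2$-classes
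\[
\{(n,k):(\exists Y)(\psi(n,Y)\wedge k\in Y)\}\quad\text{and}\quad\{(n,k):(\exists Y)(\psi(n,Y)\wedge k\notin Y)\},
\]
with $Z$ containing the first. Then $(\exists Y)\psi(n,Y)$ is equivalent to the $\Pi^1_1$-formula $\psi(n,\{k:(n,k)\in Z\})$.
\end{proof}

\subsection{Nets}\label{nets}
A \emph{directed order} on $D\neq\emptyset$ is a reflexive and transitive relation $\preceq$ for which any two elements have an upper bound. A \emph{net} is a map $d\mapsto x_d$ on such a set. A property $\varphi(e)$ holds \emph{eventually} if $(\exists d)(\forall e\succeq d)\varphi(e)$, and \emph{frequently} if $(\forall d)(\exists e\succeq d)\varphi(e)$. A point $y$ is a \emph{cluster point} if $x_e$ is frequently in each neighbourhood of $y$. Equivalently, some sub-net converges to $y$: index it by the pairs $(d,k)$ such that $x_d$ is within $2^{-k}$ of $y$, with the product order.

\begin{princ}[$\CAU$]
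If every coordinate of a net in $C$ is eventually constant, there is $y\in C$ such that for each $n$, eventually $x_e(n)=y(n)$.
\end{princ}
\begin{princ}[$\BW$]
Every net in $[0,1]$ has a cluster point.
\end{princ}
\begin{princ}[$\LS$]
Every net in $[0,1]$ has a limit superior, i.e.\ a real $y$ such that for all rationals $p<y<q$, frequently $x_e>p$ and eventually $x_e<q$.
\end{princ}

The limit superior is the largest cluster point. Define $\iota:C\to[0,1]$ by $\iota(y):=\sum_n 2y(n)3^{-n-1}$. This map is increasing for the lexicographic order, and $\RCA_0$ proves that the cluster points of $\iota(x_d)$ are the images of those of $x_d$. Hence $\BW$ and $\LS$ apply to nets in $C$, and $\LS\to\BW\to\CAU$ for each kind of net below.

\begin{defi}[Continuous nets]
Let $X$ be one of $C$, $\N$, $\N\times C$, $\N^\N$. A \emph{continuous net on $X$} is a directed order on $X$ that is closed in $X\times X$, together with a continuous function $x$ on $X$. We write $\CAU(X)$, $\BW(X)$, $\LS(X)$ for the above principles restricted to such nets.
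\end{defi}

For $\sigma\in 2^k$, let $I_\sigma$ be the associated closed dyadic interval of length $2^{-k}$. The following lemma applies to every kind of net.

\begin{lem}[$\ACA_0$]\label{upper}
Let $x$ be a net.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $x$ is as in $\CAU$ and $\{n:\text{eventually }x_e(n)=1\}$ exists, then $x$ has a limit.
\item If $\{q\in\Q:\text{frequently }x_e\geq q\}$ exists, then $x$ has a limit superior. The same holds with $>$ for $\geq$.
\item If there is a sequence of strings $\sigma_k\in2^k$ such that $x_e$ is frequently in $I_{\sigma_k}$, then $x$ has a cluster point.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the set is the limit. In (b), take the supremum of the set. In (c), take a cluster point of the sequence of midpoints of the $I_{\sigma_k}$.
\end{proof}

Note that for $x$ as in $\CAU$, the complement of the class in (a) is $\{n:\text{eventually }x_e(n)=0\}$.

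\section{Main results I: continuous nets}
We construct nets with prescribed cluster points in Section \ref{claims}, and establish the first four rows of Figure \ref{table} in Sections \ref{bairesec} and \ref{smallsec}.

\subsection{Claims and refutations}\label{claims}
We treat two index spaces at once. For $X=\N^\N$, put $F=G=\N^\N$. For $X=\N\times C$, put $F=C$ and $G=\N$. In both cases, we identify $X$ with $\N\times F$.

\begin{defi}[Claims]
Fix a closed set $R\subseteq\N\times\{0,1\}\times F\times G$. A \emph{claim} is a triple $(n,i,f)\in\N\times\{0,1\}\times F$. It is \emph{refuted} by $g\in G$ if $(n,i,f,g)\in R$. It is \emph{false} if some $g$ refutes it, and \emph{true} otherwise. We define the classes
\[
A_i:=\{n:(\exists f\in F)(\text{the claim }(n,i,f)\text{ is true})\}\qquad(i=0,1).
\]
A \emph{separator} is any $y\in C$ such that $y(n)=i$ whenever $n\in A_i$.
\end{defi}

Work in $\ACA_0$ for a moment. For $X=\N^\N$, every pair of $\Sigma^1_2$-classes has the form $(A_0,A_1)$ by \eqref{S2}. For $X=\N\times C$, the same holds for $\Sigma^1_1$-classes, since `$f\in C$ is the graph of a path through $T$' is $\Pi^0_2$.

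\begin{defi}[The net of $R$]\label{thenet}
An \emph{index} $d$ consists of a finite list of claims $c_j=(n_j,i_j,f_j)$, a list of elements $g_j\in G$ of the same length, and a finite binary string $t$. We put $x_d:=t*00\dots$ and call $d$ \emph{valid} if
\[
\text{for each $j$, either $x_d(n_j)=i_j$ or $g_j$ refutes $c_j$.}
\]
We put $d\preceq e$ if either $d=e$, or $e$ is valid and lists every claim listed by $d$.
\end{defi}

We view each $(k,h)\in X$ as an index: $k$ codes the finite data, and the remaining entries are columns of $h$. Then $x$ is locally constant. Validity and $\preceq$ are built from closed conditions using finite unions and intersections, so they are closed, provably in $\RCA_0$. Clearly, $\preceq$ is reflexive and transitive. For directedness, we use the following instance of finite choice.
\begin{itemize}
\item[($\FC$)] For every finite list of claims $c_j$, there is a list of $g_j\in G$ such that $g_j$ refutes $c_j$ whenever $c_j$ is false.
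\end{itemize}
Note that $\FC$ is provable in $\ACA_0$ if $G=\N$. If $G=\N^\N$, it is provable in $\PCA1$, using $\Sigma^1_1$-choice.

\begin{lem}[$\RCA_0$]\label{key}
~
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item Suppose every finite list of claims is the list of a valid index. Then $\preceq$ is directed, and $n\in A_i$ implies that eventually $x_e(n)=i$.
\item Suppose $\FC$ holds and $A_0\cap A_1=\emptyset$. Then the hypothesis of \textup{(a)} holds, and the cluster points of $x$ are exactly the separators.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), a valid index listing the claims of $d$ and $e$ is an upper bound of both. Let $(n,i,f)$ be true and let $d$ be a valid index listing it. Every $e\succeq d$ is valid and lists this claim. As the claim has no refutation, $x_e(n)=i$.

\smallskip

For (b), fix a finite list of claims and take $g_j$ as in $\FC$. Let $t$ be longer than all $n_j$, with $t(n)=1$ if and only if some $c_j$ of the form $(n,1,f)$ is not refuted by $g_j$. Suppose $t(n_j)\neq i_j$. If $i_j=1$, then $g_j$ refutes $c_j$ by the definition of $t$. If $i_j=0$, then $n_j\in A_1$, so $c_j$ is false and again $g_j$ refutes it. Hence the index is valid.

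By (a), cluster points are separators. Conversely, let $y$ be a separator and let $d$ be any index. Take the claims of $d$, elements $g_j$ as in $\FC$, and $t:=\overline yN$ for any large $N$. This index $e$ is valid, as $y$ agrees with all true claims. Thus $e\succeq d$ and $\overline{x_e}N=\overline yN$.
\end{proof}

\begin{cor}[$\RCA_0$]\label{three}
Suppose $\FC$ holds and $A_0\cap A_1=\emptyset$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $A_0\cup A_1=\N$, then $\CAU(X)$ implies that $A_1$ exists.
\item $\BW(X)$ implies that a separator exists.
\item If $A_1=\emptyset$, then $\LS(X)$ implies that $A_0$ exists.
\end{enumerate}
\end{cor}
\begin{proof}
Items (a) and (b) are immediate. In (c), we obtain the lexicographically largest separator $y$. If $y(n)=0$ for some $n\notin A_0$, changing this value gives a larger separator. Hence $A_0=\{n:y(n)=0\}$.
\end{proof}

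\subsection{At the level of $\PCA2$}\label{bairesec}
\begin{thm}\label{baire}
The system $\RCA_0$ proves
\[
\CAU(\N^\N)\asa\DCA2\quad\text{and}\quad\BW(\N^\N)\asa\LS(\N^\N)\asa\PCA2.
\]
\end{thm}
\begin{proof}
The formula `eventually $x_e(n)=i$' is $\Sigma^1_2$, and `frequently $x_e\geq q$' is $\Pi^1_2$. By Lemma \ref{upper}, $\DCA2$ proves $\CAU(\N^\N)$ and $\PCA2$ proves $\LS(\N^\N)$.

\smallskip

For the reversals, we first derive $\PCA1$ from $\CAU(\N^\N)$. Given trees $T_n$, let $g$ refute $(n,1,f)$ if $\overline fg(0)\notin T_n$, and let $g$ refute $(n,0,f)$ if $g$ is a path through $T_n$. Then $A_1=\{n:T_n\text{ has a path}\}$ and $A_0$ is its complement. As $\FC$ is not yet available, we check the hypothesis of Lemma \ref{key}(a) directly.

Given a finite list of claims, bounded $\Pi^0_1$-comprehension provides the set of those $j$ such that $i_j=1$ and $f_j$ is a path through $T_{n_j}$. Put $t(n)=1$ if and only if $n=n_j$ for such a $j$. A listed claim $(n,0,f)$ with $t(n)=1$ is refuted by the first such path $f_j$. A listed claim $(n,1,f)$ with $t(n)=0$ is refuted by the least length at which $f$ leaves $T_n$. We thus have a valid index. By Lemma \ref{key}(a), $\CAU(\N^\N)$ applies, and the limit is $A_1$. Hence $\PCA1$ holds by \eqref{S4}.

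\smallskip

Now $\FC$ is available. By Corollary \ref{three}, $\CAU(\N^\N)$ implies $\DCA2$, and $\BW(\N^\N)$ implies $\Sigma^1_2$-separation. Lemma \ref{sep} completes the proof.
\end{proof}

\subsection{At the level of the Big Five}\label{smallsec}
We start with the discrete and the compact index space.

\begin{thm}\label{small}
Over $\RCA_0$, each of $\CAU(\N)$, $\BW(\N)$, $\LS(\N)$, and $\LS(C)$ is equivalent to $\ACA_0$. Each of $\CAU(C)$ and $\BW(C)$ is equivalent to $\WKL_0$.
\end{thm}
\begin{proof}
For $h:\N\to\N$, let $y^h_k$ be the characteristic function of $\{h(j):j<k\}$. The limit of this sequence is the range of $h$, so $\CAU(\N)\to\ACA_0$. Conversely, `frequently' is arithmetical for nets on $\N$, so $\ACA_0\to\LS(\N)$.

\smallskip

Next, assume $\WKL_0$ and consider a net on $C$. Let $(r_j)_{j\in\N}$ be dense in $C$. By \eqref{S1} and $\Pi^0_1$-induction, $r_0,\dots,r_k$ have an upper bound for each $k$. By compactness, all $r_j$ have a common upper bound $d^*$. As $\preceq$ is closed, $d\preceq d^*$ for all $d$, and $x_{d^*}$ is a cluster point. Moreover, `frequently $x_e\geq q$' is equivalent to $(\exists e\succeq d^*)(x_e\geq q)$, which is arithmetical. Thus $\WKL_0\to\BW(C)$ and $\ACA_0\to\LS(C)$.

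\smallskip

Assume $\CAU(C)$ and suppose $T$ is an infinite binary tree without a path. Then $\ell(d):=\min\{k:\overline dk\notin T\}$ is continuous and unbounded on $C$. Order $C$ by $\ell(d)\leq\ell(e)$. The nets $y^h_{\ell(d)}$ yield $\ACA_0$, so $T$ has a path, a contradiction.

\smallskip

Finally, assume $\LS(C)$ and fix $h$. Put $K:=\{y\in C:(\forall j)(y(h(j))=0)\}$, let $d\preceq e$ if $d=e$ or $e\in K$, and let $x_d:=d$. The cluster points are the elements of $K$, and the largest one is the complement of the range of $h$.
\end{proof}

For the $\sigma$-compact case, we need a bounded form of numerical choice. The unbounded form also holds in $\ATR_0$ (\cite[Theorem 2.3]{ST}).

\begin{lem}[$\ATR_0$]\label{choice}
Let $T_\sigma$, for $\sigma\in2^{<\N}$, be non-empty trees such that for each $k$, some $T_\sigma$ with $\sigma\in2^k$ is well-founded. There is a sequence of strings $\sigma_k\in2^k$ such that each $T_{\sigma_k}$ is well-founded.
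\end{lem}
\begin{proof}
Let $P_k$ be the tree of tuples $\nu=(\nu_\sigma)_{\sigma\in2^k}$ of nodes $\nu_\sigma\in T_\sigma$ of equal length. It is well-founded. By recursion along all $P_k$ at once, colour $\nu$ with the least $\sigma$ such that every child of $\nu_\sigma$ is the $\sigma$-component of a child of $\nu$ with colour $\sigma$. Such a $\sigma$ exists, as otherwise the tuple of least counterexamples would be a child of $\nu$ that can have no colour. Let $\sigma_k$ be the colour of the root. A path through $T_{\sigma_k}$ would lift to a path through $P_k$ consisting of nodes with colour $\sigma_k$.
\end{proof}

\begin{thm}\label{sigma}
Let $X=\N\times C$. The system $\RCA_0$ proves
\[
\CAU(X)\asa\DCA1,\qquad\BW(X)\asa\ATR_0,\qquad\LS(X)\asa\PCA1.
\]
\end{thm}
\begin{proof}
Ordering $X$ by the first coordinate, the sequences $y^h_k$ show that $\CAU(X)\to\ACA_0$. Hence $\FC$ holds, and all reversals follow from Corollary \ref{three} and \eqref{S3}.

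\smallskip

Conversely, by \eqref{S1}, closed conditions become arithmetical when quantified existentially over $X$. Hence `eventually $x_e(n)=i$' is $\Sigma^1_1$, while `frequently $x_e\in K$' is $\Pi^1_1$ for closed $K$. Lemma \ref{upper} now yields the results for $\CAU(X)$ and $\LS(X)$.

\smallskip

For $\BW(X)$, work in $\ATR_0$ and fix $k$. Suppose that for each $\sigma\in2^k$, eventually $x_e\notin I_\sigma$. Choose witnesses $d_\sigma$ by $\Sigma^1_1$-choice. The statement that the first $j$ of these have an upper bound is arithmetical, so by induction they all have an upper bound $e$. Then $x_e$ is in no $I_\sigma$, which is absurd. Thus, for each $k$, the net is frequently in some $I_\sigma$ with $\sigma\in2^k$. Now apply \eqref{S2}, Lemma \ref{choice}, and Lemma \ref{upper}(c).
\end{proof}

\section{Main results II: partitions and Borel determinacy}
\subsection{Introduction}\label{partintro}
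A \emph{partition} is a finite subset of $[0,1]$, and partitions are directed by inclusion. Listing their points in increasing order, they form a Borel subset of a Polish space. A \emph{Borel net} along partitions is given by Borel codes for the (binary) digits of its values. We write $\CAU_\prt$, $\BW_\prt$, $\LS_\prt$ for our principles restricted to these nets. We say that a partition \emph{contains} an object if it contains $\iota(h)$ for some $h\in C$ coding that object.

\smallskip

The construction in Section \ref{claims} is not available here. There, the order ignores invalid indices, whereas now the net has to behave on \emph{all} refinements of a partition. Refutations therefore have to be found by Borel means, and whether this can be done depends on set theory. Let $\ZFCm$ be $\sys{ZFC}$ without the power set axiom, formulated with collection and the well-ordering principle.

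\begin{princ}[$\BD$]
Every game on $\N$ with a Borel payoff set is determined.
\end{princ}
\begin{princ}[$\TM$]
For every $z\subseteq\N$ and countable ordinal $\xi$, there is a countable transitive model of $\ZFCm$ that contains $z$ and $\xi$ and satisfies `$V_\xi$ exists'.
\end{princ}

\begin{thm}\label{partmain}
The system $\ATR_0$ proves
\begin{align*}
\CAU_\prt&\asa[\DCA2\vee\BD],\\
\BW_\prt&\asa[\PCA2\vee\BD],\\
\LS_\prt&\asa\PCA2.
\end{align*}
The first two equivalences also hold with $\TM$ in place of $\BD$.
\end{thm}
We establish the two halves in Sections \ref{games} and \ref{models}, and combine them in Section \ref{conclusion}.

\subsection{Cluster points from games}\label{games}
We use Martin's theorem in its local form (\cite{Mar}, \cite[Ch.\ 2]{MarB}): $\ZFCm$ proves that if a Borel code has rank $\rho$ and $V_{\omega+\rho+\omega}$ exists, then the associated game is determined. Being a winning strategy is $\Pi^1_1$, and transitive models of $\ZFCm$ are correct about $\Pi^1_1$-statements. Hence $\ATR_0$ proves $\TM\to\BD$.

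\begin{lem}[$\ATR_0$]\label{bd}
$\BD$ implies $\BW_\prt$.
\end{lem}
\begin{proof}
First of all, for any sequence of Borel games, $\BD$ provides a sequence that selects for each game a player and a winning strategy. Indeed, let I name a game, let II choose a role in it, and let them play it. A winning strategy for I would win the named game in both roles. Hence II has a winning strategy, which provides the selection.

\smallskip

Now fix a Borel net $x$ and a Borel map $u$ from $C$ onto the partitions. For $\sigma\in2^k$, the game $\mathcal G_\sigma$ is as follows. The bits of $2^k$ sequences $h_\tau\in C$, for $\tau\in2^k$, are chosen in a cyclic order that depends only on $k$. Player I chooses the bits of $h_\sigma$ and player II chooses all others. With $w:=\bigcup_\tau u(h_\tau)$, player I wins if $x_w\notin I_\sigma$.

\smallskip

Suppose I is selected in $\mathcal G_\sigma$ for all $\sigma\in2^k$. Playing these $2^k$ strategies together produces a partition $w$ such that $x_w$ is in no $I_\sigma$, which is absurd. Let $\sigma_k$ be the least $\sigma\in2^k$ for which II is selected. For any partition $v$, player I can play some $h$ with $u(h)=v$, and the strategy of II then produces $w\supseteq v$ with $x_w\in I_{\sigma_k}$. Hence Lemma \ref{upper}(c) applies.
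\end{proof}

\subsection{Refutations from the constructible hierarchy}\label{models}
In this section, we work in $\PCA1$ and use the language of set theory, via the coding of hereditarily countable sets in \cite[VII.3]{Sim}. Well-founded extensional structures have transitive collapses, and every set belongs to an admissible set (\cite{Jag}). The theory $\KP$ includes the axiom of infinity.

\smallskip

Fix a countable limit ordinal $\xi$ and a set $z\subseteq\N$ that computes a well-ordering of type $\xi$. We write $L_\beta$ for the structure $(L_\beta[z],\in,z)$ and call it a \emph{level} if $\beta>\omega$ is a limit. We use the following standard facts (see \cite[Ch.\ 13]{Jech}), which are provable in $\KP$. Every level contains $z$, has a definable well-ordering, and defines $\nu\mapsto L_\nu$ by a formula independent of the level. An elementary substructure of a level $L_\beta$ collapses to a level $L_\delta$ with $\delta\leq\beta$. The \emph{label} of a level is
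\[
\Lambda(\beta):=\{(\varphi,p): p\in L_\beta\text{ has rank}<\xi\text{ and }L_\beta\models\varphi(p)\}.
\]

\begin{lem}\label{labels}
If two distinct levels have the same label, then there is a model as in $\TM$ for $z$ and $\xi$.
\end{lem}
\begin{proof}
Suppose $\gamma<\beta$ and $\Lambda(\gamma)=\Lambda(\beta)$. Then $L_\gamma$ and $L_\beta$ have the same set $P$ of elements of rank below $\xi$. This set is transitive and closed under pairing. In each of the two levels, the elements definable from a parameter in $P$ form an elementary substructure. As the labels agree, these substructures are isomorphic by a map that is the identity on $P$. Collapsing the first, we obtain a level $L_\delta\supseteq P$ with $\delta\leq\gamma<\beta$ and an elementary map $j:L_\delta\to L_\beta$ that is the identity on $P$.

\smallskip

If $j$ moves no ordinal, put $\kappa:=\delta$ and $\lambda:=\beta$. Otherwise, let $\kappa$ be the least ordinal moved and put $\lambda:=j(\kappa)$. In both cases, $\omega<\kappa<\lambda\leq\beta$, and $\kappa,\lambda$ are limits. For $\nu<\kappa$ we have $j(L_\nu)=L_\nu$. So if $j$ is the identity on $L_\nu$, it fixes every subset of $L_\nu$ in its domain. By induction, $j$ is the identity on $L_\kappa$. In the second case, also $j(L_\kappa)=L_\lambda$. Hence $L_\kappa\prec L_\lambda$ in both cases.

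\smallskip

Moreover, every $p\in L_\lambda$ of rank below $\xi$ is in $L_\kappa$. Indeed, $p\in P\subseteq L_\delta$, which settles the first case. In the second, $j(p)=p\in j(L_\kappa)$, so $p\in L_\kappa$.

\smallskip

Now $L_\kappa$ and all its definable subsets are elements of $L_\lambda$. They witness in $L_\lambda$ the instances of collection and separation with parameters in $L_\kappa$. By elementarity, and using the definable well-ordering, $L_\kappa\models\ZFCm$. This model contains $z$, hence $\xi$, and both $L_\kappa$ and $L_\lambda$ compute ranks correctly. The set $\{p\in L_\kappa:\operatorname{rank}(p)<\xi\}$ is therefore an element of $L_\lambda$. By the previous paragraph, it is the $V_\xi$ of $L_\lambda$. By elementarity, $V_\xi$ exists in $L_\kappa$.
\end{proof}

By a \emph{model} we now mean a code for a countable $\omega$-model of $\KP$ containing $z$, together with its satisfaction relation. We identify its well-founded part with a transitive set, and `limit' means `limit ordinal above $\omega$'. For a limit $a$ of a model $M$, let $\Lambda^M(a)$ consist of the pairs $(\varphi,p)$ such that $p$ is in the well-founded part, $p$ has rank below $\xi$, and $M$ satisfies `$p\in L_a$ and $L_a\models\varphi(p)$'. If $a$ is in the well-founded part, then $\Lambda^M(a)=\Lambda(a)$ by absoluteness.

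\begin{defi}[Exposure]
Let $M$ and $M'$ be models. A limit $a'$ of $M'$ is \emph{matched} if there is a limit $a$ of $M$ such that the relation $\Lambda^M(b)=\Lambda^{M'}(b')$ is an order isomorphism between the limits $b\leq a$ of $M$ and the limits $b'\leq a'$ of $M'$. We say that $M$ \emph{exposes} $M'$ if the set of unmatched limits of $M'$ is non-empty and has no least element.
\end{defi}

\begin{lem}\label{expose}
Exposure is a Borel relation, and no model exposes a well-founded model. Suppose distinct levels have distinct labels, $M$ is a code for an admissible level $L_\beta$, and $M'$ is an ill-founded model whose well-founded part has height below $\beta$. Then $M$ exposes $M'$.
\end{lem}
\begin{proof}
For $p\in M$, $p'\in M'$, and $\gamma<\xi$, define $p\approx_\gamma p'$ by recursion: every member of $p$ is $\approx_{\gamma'}$-related to a member of $p'$ for some $\gamma'<\gamma$, and vice versa. By induction, $p\approx_\gamma p'$ holds if and only if $p$ and $p'$ represent the same well-founded set, of rank at most $\gamma$. This is an arithmetical recursion along the fixed ordinal $\xi$, so the relations $\approx_\gamma$ are uniformly $\Delta^1_1$. Equality of labels, and hence exposure, is arithmetical in these relations for the pairs $(M,M')$, $(M,M)$, and $(M',M')$. Thus, exposure is Borel by \eqref{S3}. It is clear that a well-founded model is never exposed.

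\smallskip

For the last part, note that every ordinal of an $\omega$-model is finitely far from the largest non-successor at or below it. Hence a limit of $M'$ is in the well-founded part if and only if the limits below it are well-ordered. It follows that $M'$ has limits outside its well-founded part, and that there is no least one. These limits are unmatched, as $M$ is well-founded. Every limit in the well-founded part of $M'$ is below $\beta$, and it is matched by the same ordinal in $M$, since labels are distinct. Hence $M$ exposes $M'$.
\end{proof}

\begin{thm}[$\PCA1$]\label{borelnet}
Suppose $\TM$ is false, and let $A_0,A_1$ be disjoint $\Sigma^1_2$-classes. There is a Borel net in $C$ along partitions such that $n\in A_i$ implies that eventually $x_w(n)=i$.
\end{thm}
\begin{proof}
Let $\TM$ fail for $z$ and $\xi$. Enlarging both, we may assume that $\xi$ is a limit, that $z$ computes a well-ordering of type $\xi$, and that $z$ computes the parameters of $A_0$ and $A_1$. By Lemma \ref{labels}, distinct levels have distinct labels.

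By \eqref{S2}, there are trees $T_i(n,f)$, uniformly computable from $f$ and $z$, such that $n\in A_i$ if and only if some $T_i(n,f)$ is well-founded. Let $\psi_i(n)$ be the $\Sigma_1$-formula of set theory stating that there is $f$ and an ordinal-valued rank function on $T_i(n,f)$. An \emph{$(n,i)$-certificate} is a model of $\psi_i(n)\wedge\neg\psi_{1-i}(n)$. We prove:
\begin{itemize}
\item[($*$)] if $n\in A_i$, there is a well-founded $(n,i)$-certificate $M$ that exposes every $(n,1-i)$-certificate.
\end{itemize}
By Shoenfield's theorem, there is $f\in L[z]$ such that $T_i(n,f)$ is well-founded. Let $M$ code an admissible level $L_\beta$ containing $f$. An admissible set contains the rank function of each of its well-founded trees (\cite[V.3]{Bar}), so $M\models\psi_i(n)$. No well-founded model satisfies $\psi_{1-i}(n)$, as $n\notin A_{1-i}$. Hence $M$ is an $(n,i)$-certificate, and every $(n,1-i)$-certificate $M'$ is ill-founded. If the well-founded part of $M'$ had height at least $\beta$, it would include $L_\beta$, and $M'$ would satisfy $\psi_i(n)$. So this height is below $\beta$, and Lemma \ref{expose} yields ($*$).

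\smallskip

Now put $x_w(n)=1$ if and only if $w$ contains an $(n,1)$-certificate that is not exposed by any model contained in $w$. This net is Borel by Lemma \ref{expose}. Let $n\in A_i$ and let $w$ contain the certificate $M$ from ($*$). If $i=1$, then $x_w(n)=1$, since $M$ is never exposed. If $i=0$, then $x_w(n)=0$, since $M$ exposes all $(n,1)$-certificates.
\end{proof}

\subsection{The equivalences}\label{conclusion}
\begin{proof}[Proof of Theorem \ref{partmain}]
Since Borel sets are $\Delta^1_1$, the formula `eventually $x_w(n)=i$' is $\Sigma^1_2$ and `frequently $x_w\geq q$' is $\Pi^1_2$. By Lemma \ref{upper}, $\DCA2\to\CAU_\prt$ and $\PCA2\to\LS_\prt$. By Section \ref{games}, $\TM\to\BD\to\BW_\prt$. This proves all implications from right to left.

\smallskip

For the other direction, $\CAU_\prt$ implies $\PCA1$: given trees $T_n$, put $x_w(n)=1$ if and only if $w$ contains a path through $T_n$. If $\TM$ holds, then so does $\BD$, and both disjunctions hold. If $\TM$ fails, Theorem \ref{borelnet} applies. Then $\CAU_\prt$ yields $\DCA2$, while $\BW_\prt$ yields $\Sigma^1_2$-separation, hence $\PCA2$ by Lemma \ref{sep}.

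\smallskip

Finally, assume $\LS_\prt$ and write a given $\Sigma^1_2$-class as $A_0$ in Section \ref{claims}. Code claims by points in $[0,\frac13]$, and code sequences in $\N^\N$, called \emph{responses}, by points in $[\frac23,1]$. Put $x_w(n)=1$ if and only if $w$ contains a response that includes a refutation of each claim $(n,0,f)$ contained in $w$. If $n\in A_0$, then eventually $x_w(n)=0$. By $\FC$, we can add to any partition a response that refutes all its false claims. Hence, frequently $x_w(n)=1$ for all $n\notin A_0$ simultaneously.

Let $\iota(y)$ be the limit superior of $\iota(x_w)$. It is a cluster point, so $y$ vanishes on $A_0$. Suppose $y(m)=0$ for some $m\notin A_0$, and let $y'$ result from changing this value to $1$. Then frequently $\iota(x_w)\geq\iota(y')>\iota(y)$, a contradiction. Hence $A_0=\{n:y(n)=0\}$.
\end{proof}

\begin{cor}
The system $\ATR_0+\BW_\prt$ proves the same $\Pi^1_3$-sentences as $\PCA2$. It proves neither $\DCA2$ nor $\BD$, and $\DCA2$ does not prove $\BW_\prt$.
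\end{cor}
\begin{proof}
Under $\TM$, every set belongs to a countable $\beta$-model of $\Z_2$, so all $\Pi^1_3$-theorems of $\PCA2$ hold. The first part now follows from Theorem \ref{partmain}. In particular, $\ATR_0+\BW_\prt$ proves the consistency of $\DCA2$, as $\PCA2$ does. This yields the last part. By \cite{MoSh}, $\PCA1$ plus a true $\Sigma^1_4$-sentence never proves $\DCA2$. As $\BD$ is a true $\Pi^1_3$-sentence, $\ATR_0+\BW_\prt$ does not prove $\DCA2$. It does not prove $\BD$, since $\Z_2$ does not (\cite{Fri71}).
\end{proof}

\section{Main results III: the Plato hierarchy}
We now work in Kohlenbach's higher-order RM (\cite{Koh}), with the notation of \cite[\S2]{Plato}. Thus, $\RCAo$ is the base theory, $\ACAo$ adds Kleene's quantifier $\exists^2$, and $\PCA{k}^{\omega}$ adds a functional deciding $\Sigma^1_k$-formulas. The axiom $\BOOT$ states that $\{n:(\exists f^1)(Y(f,n)=0)\}$ exists for every $Y^2$.

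\subsection{Nets indexed by subsets of Baire space}
Let $\CAU_\net$, $\BW_\net$, and $\LS_\net$ be our principles for the nets of \cite{Plato}. The index set is any subset of $\N^\N$, the set and the order are given by characteristic functions, and $x$ is any functional. Over $\ACAo$, $\BW_\net$ is equivalent to the principle $\BW^C_\net$ from \cite{Plato}, by binary expansion and the remark on sub-nets in Section \ref{nets}.

\begin{thm}\label{third}
When added to $\ACAo$, each of $\BW_\net$ and $\LS_\net$ yields exactly the second-order theorems of $\PCA2$. Similarly, $\CAU_\net$ yields exactly those of $\DCA2$, and $\BOOT$ exactly those of $\PCA1$.
\end{thm}
\begin{proof}
Given $\exists^2$, a continuous net on $\N^\N$ is a net in the present sense. The lower bounds thus follow from Theorem \ref{baire} and, for $\BOOT$, from \cite[Theorem 3.2]{Plato}.

For the upper bounds, we use Hunter's construction (\cite[Theorem 2.5]{Hun}; see also \cite[proof of Theorem 2.4]{ST}). Every model of $\ACA_0$ is the second-order part of a model of $\ACAo$ in which each quantifier-free formula, with its higher-type parameters fixed, is equivalent to an arithmetical one. In such a model, `eventually $x_e(n)=i$' is $\Sigma^1_2$, `frequently $x_e\geq q$' is $\Pi^1_2$, and the class in $\BOOT$ is $\Sigma^1_1$. Now apply Lemma \ref{upper}.
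\end{proof}

In particular, $\ACAo+\BOOT$ does not prove $\BW_\net$. By \cite[Theorem 3.7]{Plato}, the Bolzano-Weierstrass theorem for nets therefore does not follow from the monotone convergence theorem for nets.

\begin{rem}[Explosion]
Without $\exists^2$, even $\LS_\net$ is conservative over $\ACA_0$. Indeed, under $\ECF$ the index set and the order are clopen and the net is continuous. As $d\preceq d$, every index lies below an eventually zero index, and `frequently $x_e>q$' becomes arithmetical. Thus, $\ACAo$ and $\RCAo+\BW_\net$ are both conservative over $\ACA_0$, while their union has the strength of $\PCA2$.
\end{rem}

The gain of one level in \cite[Corollary 3.8]{Plato} improves as follows.

\begin{cor}
For each $k$, the system $\PCA{k}^{\omega}+\BW_\net$ proves $\Sigma^1_{k+2}$-separation, and $\PCA{k}^{\omega}+\LS_\net$ proves $\PCA{k+2}$.
\end{cor}
\begin{proof}
Given $\exists^2$, Section \ref{claims} applies to any $R$ with a characteristic function. By the proof of \cite[Theorem 3.5]{Plato}, $\BW_\net$ implies $\BOOT$. The latter provides the set of false claims in a list, as well as induction for formulas $(\exists g^1)(Y(g,n)=0)$. Hence $\FC$ holds. In $\PCA{k}^{\omega}$, any two $\Sigma^1_{k+2}$-classes have the form $(A_0,A_1)$ for such an $R$. Now argue as for Corollary \ref{three}.
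\end{proof}

\subsection{Nets of all finite types}
For $n\geq1$, a \emph{net of type $n$} is a functional defined on all objects of type $n$, together with a directed order of the form
\begin{equation}\label{closed}
d\preceq e\;\equiv\;(\forall z^{n-1})(Y(d,e,z)=0).
\end{equation}
Equality at type $n$ has this form, and for $n=1$, $\ECF$ converts these nets into the continuous nets on $\N^\N$. Let $\CAU^n$, $\BW^n$, $\LS^n$ be our principles for nets of type $n$. Recall that $\NFP$ is the following schema, for arbitrary formulas $A$:
\[
(\forall f^1)(\exists m^0)A(\overline fm)\to(\exists\gamma\in K_0)(\forall f^1)A(\overline f\gamma(f)),
\]
where $\gamma\in K_0$ means that $\gamma$ is a total associate.

\smallskip

Let $\sys B$ be $\RCAo$ plus quantifier-free choice $\QFAC$ for all types and full induction $\IND$. The absence of a subscript $0$ indicates full second-order induction. We use two facts from \cite{Tro}. Tuples and finite lists of objects of type level at most $n$ can be coded by objects of type $n$ (\S1.8). Moreover, $\RCA$ proves the $\ECF$-translation of every theorem of $\sys B$, and this translation fixes second-order sentences (\S2.6). The normal forms in the next proof go back to Kreisel (\cite{Kre}).

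\begin{thm}\label{alltypes}
~
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item For $n\geq1$, $\RCA$ proves $[\LS^n]_\ECF\asa\Pi^1_{n+1}\text{-}\sys{CA}$. The system $\sys B+\LS^n$ has exactly the second-order theorems of $\Pi^1_{n+1}\text{-}\sys{CA}$.
\item Over $\sys B$, the schemata $\{\CAU^n\}_n$, $\{\BW^n\}_n$, $\{\LS^n\}_n$, and $\NFP$ are equivalent. Over $\RCA$, the $\ECF$-translation of each of them axiomatises $\Z_2$.
\end{enumerate}
\end{thm}
\begin{proof}
Work in $\sys B$. We repeat Section \ref{claims} with $f$ and $g$ of type $n$, and with $R$ given by a formula $(\forall z^{n-1})\theta$, where $\theta$ is quantifier-free. By coding and $\IND$, such formulas are closed under conjunction, disjunction, and bounded number quantifiers. Hence the order in Definition \ref{thenet} has the form \eqref{closed}. Also, $\FC$ follows from $\IND$. Thus, Corollary \ref{three} holds for nets of type $n$ and classes of the form
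\begin{equation}\label{form}
\{k:(\exists f^n)(\forall g^n)(\exists z^{n-1})\neg\theta(k,f,g,z)\}.
\end{equation}

For (a), $\LS^n$ applies to sequences, so it implies $\ACA_0$. Given the latter, every $\Sigma^1_m$-formula is equivalent to one of the form $(\exists g^m)(\forall z^{m-1})\theta$. For $m=1$, this is \eqref{S2}. For the induction step, $\QFAC$ yields
\[
(\exists h^1)(\forall g^m)(\exists z^{m-1})\neg\theta(h,g,z)\asa(\exists h^1)(\exists Z)(\forall g^m)\neg\theta(h,g,Z(g)),
\]
and the pair $(h,Z)$ is coded at type $m+1$. Hence every $\Sigma^1_{n+1}$-class has the form \eqref{form}, and $\sys B+\LS^n$ proves $\Pi^1_{n+1}$-comprehension. Applying $\ECF$, so does $\RCA+[\LS^n]_\ECF$.

Conversely, under $\ECF$ the objects of type $n$ are given by associates. Being an associate of type $n$ and the relation \eqref{closed} are both $\Pi^1_{n-1}$ (arithmetical if $n=1$). Hence `frequently $x_e\geq q$' is $\Pi^1_{n+1}$, and Lemma \ref{upper} shows that $\Pi^1_{n+1}\text{-}\sys{CA}$ proves $[\LS^n]_\ECF$. Both parts of (a) follow.

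\smallskip

For (b), consider the formulas $(\exists f)(\forall g)\theta$, where $f,g$ have any finite type. Up to equivalence, they are closed under conjunction and existential quantification. By $\QFAC$, they are also closed under negation. Hence every formula is equivalent to one of them. For any formula $\varphi(k)$, the classes defined by $\varphi$ and $\neg\varphi$ thus have the form \eqref{form} for a common $n$, and $\CAU^n$ provides $\{k:\varphi(k)\}$. Conversely, comprehension for all formulas implies each $\LS^n$ by Lemma \ref{upper}. So the first three schemata are equivalent to comprehension for all formulas.

The same holds for $\NFP$. Given the set $\{\sigma:A(\sigma)\}$, the least $m$ with $A(\overline fm)$ is computed by an associate. Conversely, apply $\NFP$ to the formula
\[
A(\sigma)\;\equiv\;|\sigma|>0\wedge[\,|\sigma|\text{ is even}\asa\varphi(\sigma(0))\,].
\]
The parity of $\gamma(\langle k\rangle*00\dots)$ then decides $\varphi(k)$. The final claim follows from (a).
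\end{proof}

We finish with two questions that the above leaves open. For continuous nets on Baire space, $\BW$ and $\LS$ are equivalent because of Kond\^o's theorem, which is not available for higher-order parameters or at higher projective levels. Does $\ACAo+\BW_\net$ prove $\LS_\net$? Does $\sys B+\BW^n$ prove $\Pi^1_{n+1}$-comprehension for $n\geq2$?

\end{document}
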